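\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{Def}{Definition}[section]
\newtheorem{Theor}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Def]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}^3}
\newcommand{\T}{\mathcal{T}_\eta}
\newcommand{\na}{\nabla}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dev}{dev}

\begin{document}
\title{A short proof of homogenization for dislocation based gradient
visco-plasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Nesenenko's periodic homogenization theorem for
gradient viscoplasticity with plastic spin, kinematic hardening and a
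non-associative monotone flow rule. One reciprocity identity, valid for the
microscopic and the homogenized system alike, yields the uniform estimates, the
limit flow rule and uniqueness. No time discretization, Helmholtz--Weyl
decomposition or graph convergence is needed. The original theorem also asserts
convergence in $H^1$ with respect to time. An explicit laminate shows that this
assertion is false in general. We prove it for flow rules of linear growth, for
strong solutions with associated flow rules, and for loads whose rate has
bounded variation.
\end{abstract}

\section{Introduction}

This paper concerns the periodic homogenization of a quasistatic, small strain
model of gradient viscoplasticity which goes back to Neff, Che{\l}mi\'nski and
Alber \cite{NCA}. The state of the body is described by a displacement $u$ and a
non-symmetric plastic distortion $p$. The stored energy
\[
\frac12\int_\Omega\Big(\mathbb C\sym(\na u-p)\cdot\sym(\na u-p)
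+C_1|\dev\sym p|^2+C_2|\Curl p|^2\Big)dx
\]
accounts for elasticity, kinematic hardening and dislocations. The flow rule is
monotone but need not have a potential. The homogenized system was identified by
Nesenenko \cite[Theorem 5.7]{Ne}. Our aim is a simple proof of that theorem,
together with the corrections that its statement requires.

\paragraph{Setting of the homogenization problem.}
Let $\Omega\subset\R^3$ be a bounded domain of class $C^2$, let $T>0$ and
$Y=[0,1)^3$, and fix $2\le q<\infty$ and $q^*=q/(q-1)$. Let $E$ be either the
space $\M$ of all $3\times3$ matrices or its trace-free subspace
$\mathfrak{sl}(3)$, and let $\Pi$ be the orthogonal projection of $\M$ onto $E$.
For $0<\eta\le1$ we consider, in $\Omega_T=\Omega\times(0,T)$, the system
\begin{align}
-\di\sigma_\eta&=b,\label{m1}\\
\sigma_\eta&=\mathbb C[x/\eta]\sym(\na u_\eta-p_\eta),\label{m2}\\
\Sigma_\eta&=\Pi\big(\sigma_\eta-C_1[x/\eta]\dev\sym p_\eta
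 -C_2\Curl\Curl p_\eta\big),\label{m3}\\
\partial_tp_\eta&\in g(x/\eta,\Sigma_\eta),\label{m4}
\end{align}
with $p_\eta(0)=0$, and with $u_\eta=0$ and $p_\eta\times n=0$ on
$\partial\Omega$.

The tensor $\mathbb C[y]$ is a symmetric linear map of the symmetric matrices
into themselves, and $C_1[y]$ is a scalar. Both are measurable, $Y$-periodic,
bounded and uniformly positive. The constant $C_2$ is positive; the case $C_2=0$
is the classical model of \cite{Ne13}. The map $g(y,\cdot):E\to2^E$ is
$Y$-periodic in $y$. For a.e.\ $y$ it is maximal monotone and $0\in g(y,0)$. Its
resolvents are measurable in $y$, and there are $\alpha>0$ and $m\in L^1(Y)$
such that
\begin{equation}\label{coer}
\alpha\Big(\frac{|v|^q}{q}+\frac{|v^*|^{q^*}}{q^*}\Big)\le v\cdot v^*+m(y)
\qquad\text{whenever }v^*\in g(y,v).
\end{equation}
The load satisfies $b\in H^1(0,T;L^2(\Omega))$, a space which contains the class
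$W^{1,q}(0,T;L^q(\Omega))$ of \cite{Ne}. Let
$(u^{(0)}_\eta,\sigma^{(0)}_\eta)$ be the solution of \eqref{m1}--\eqref{m2}
with load $b(0)$, $p_\eta=0$ and zero boundary displacement. As in \cite{Ne}, we
assume that
\begin{equation}\label{comp}
0\in g\big(x/\eta,\Pi\sigma^{(0)}_\eta(x)\big)\qquad\text{for a.e. }x\in\Omega .
\end{equation}

\begin{Rem}\label{remE}
In \cite{Ne} the map $g$ is required both to satisfy \eqref{coer} on all of $\M$
and to take trace-free values. These requirements exclude each other: the second
one and maximality give $0\in g(y,s\,\mathrm{Id})$ for every $s\in\R$, which
contradicts \eqref{coer}. The choice $E=\M$ keeps the first requirement, and
$E=\mathfrak{sl}(3)$ keeps the second. We treat both.
\end{Rem}

For plasticity without gradient terms, homogenization was developed by Alber
\cite{Alb}, Nesenenko \cite{Ne07}, Mielke and Timofte \cite{MT} and Visintin
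\cite{Vis08}, among others. General monotone flow rules were treated in
\cite{Ne13}, using graph convergence as in \cite{DMV}, and later by Heida and
Nesenenko \cite{HN}, using Fitzpatrick functions. Rate-independent strain
gradient models were homogenized in \cite{GM,Han}. For
\eqref{m1}--\eqref{m4} we know of no proof other than that of \cite{Ne}. It draws
its estimates from Rothe's method, unfolds $\Curl\Curl$ through the
Helmholtz--Weyl decomposition and third order elliptic regularity, and passes to
the limit by graph convergence and a strong convergence theorem for the initial
stress.

We keep the general plan of \cite{Ne,Ne13}: unfold, and then combine the energy
balance with lower semicontinuity and monotonicity. Three observations remove
the tools just listed.
\begin{itemize}
\item A reciprocity identity of Betti type links the states at two different
times. It implies an energy balance whose right-hand side, including the initial
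term, is \emph{linear} in the displacement.
\item The unfolding operator that vanishes on the boundary layer maps the flow
rule into one \emph{fixed} monotone graph, so Minty's argument applies directly.
\item The unfolded limit of $\Curl\Curl p_\eta$ is divergence-free in $y$, so its
corrector solves a Poisson equation on the torus.
\end{itemize}
No lemma of \cite{Ne} is used, and $\Omega$ need not be sliceable.

One part of \cite[Theorem 5.7]{Ne} cannot be proved as stated. It asserts that
$u_\eta$, $p_\eta$ and the unfoldings of $\na u_\eta$ and $p_\eta$ converge
weakly in $H^1$ with respect to time. Proposition~\ref{counter} shows that this
is false in general, for every $q>2$.\footnote{In the last part of the proof of
\cite[Lemma 5.8]{Ne}, summing over the time levels multiplies the right-hand
side by the number of time steps, and this factor is dropped.} In full
generality we obtain these four convergences in weaker topologies, with
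$\partial_tp_\eta$ controlled in $L^{q^*}$. We obtain them, and the resulting
time regularity of the limits, in the original $H^1$ form under any one of three
natural conditions. All the other assertions of the theorem are proved with no
additional hypothesis.

\paragraph{Notation.}
We put $I=(-1,T)$ and $Q=\Omega_T\times Y$. The symbols $(\cdot,\cdot)$ and
$\|\cdot\|$ denote the integral pairing and the $L^2$-norm over $\Omega$ or over
$\Omega\times Y$, according to where the fields are defined. A bar denotes the
mean over $Y$, and derivatives in $y$ are taken on the torus. The operators $\di$
and $\Curl$ act on rows. The space $L^2_{\Curl,0}$ consists of the
$p\in L^2(\Omega,\M)$ with $\Curl p\in L^2$ and $p\times n=0$; it is the closure
of $C_c^\infty$ in the graph norm. We set
$Z^2_{\Curl}=\{p\in L^2_{\Curl,0}\mid\Curl\Curl p\in L^2\}$, again with the graph
norm. Constants $C$ do not depend on $\eta$.

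\section{Maximal monotone operators}

By Minty's theorem \cite{Min,Bre}, the resolvent
$j(y,\cdot)=(\mathrm{id}+g(y,\cdot))^{-1}$ is defined on all of $E$ and is
$1$-Lipschitz. We need only the following form of his classical argument.

\begin{Lem}\label{minty}
Let $w_n\in g(y,v_n)$ a.e.\ in $Q$, with $v_n\wto v$ in $L^q(Q,E)$ and
$w_n\wto w$ in $L^{q^*}(Q,E)$. If
\[
\limsup_{n\to\infty}\int_Q(T-t)\,v_n\cdot w_n\le\int_Q(T-t)\,v\cdot w,
\]
then $w\in g(y,v)$ a.e.\ in $Q$.
\end{Lem}

\begin{proof}
The functions $\xi=j(y,v+w)$ and $\xi^*=v+w-\xi$ are measurable. They satisfy
$\xi^*\in g(y,\xi)$ and $(w-\xi^*)\cdot(v-\xi)=-|v-\xi|^2$. In particular
$\xi\cdot\xi^*\le\xi^*\cdot v+w\cdot\xi-w\cdot v$, so \eqref{coer} and Young's
inequality give $\xi\in L^q(Q)$ and $\xi^*\in L^{q^*}(Q)$. By monotonicity and
the hypothesis,
\[
0\le\limsup_{n\to\infty}\int_Q(T-t)(w_n-\xi^*)\cdot(v_n-\xi)
\le-\int_Q(T-t)|v-\xi|^2 .
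\]
Hence $v=\xi$ and $w=\xi^*$.
\end{proof}

\section{The periodic unfolding}

Let $\hat\Omega_\eta$ be the union of those cells $\eta(k+Y)$, $k\in\mathbb Z^3$,
that lie in $\Omega$, and let $\Lambda_\eta=\Omega\setminus\hat\Omega_\eta$.
Following Cioranescu, Damlamian and Griso \cite{CDG}, we put
\[
(\T v)(x,y)=v\big(\eta\lfloor x/\eta\rfloor+\eta y\big)
\ \text{ for }x\in\hat\Omega_\eta,\qquad
(\T v)(x,y)=0\ \text{ for }x\in\Lambda_\eta .
\]
Time is a parameter. Directly from the definition, $\T$ preserves products,
commutes with $\partial_t$, turns a periodic coefficient $c[x/\eta]$ into $c[y]$,
and satisfies $\na_y\T v=\eta\T\na v$. Moreover
\begin{equation}\label{int}
\int_{\Omega\times Y}\T v=\int_{\hat\Omega_\eta}v ,
\end{equation}
so $\T$ does not increase any $L^r$-norm.

\begin{Rem}\label{francu}
The operator used in \cite{Ne} is the variant of Franc\r{u} \cite{Fr}, namely
$\T v+1_{\Lambda_\eta}v$. The extra term does not depend on $y$. Since
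$|\Lambda_\eta|\to0$, it tends weakly to zero along sequences bounded in $L^r$,
$1<r<\infty$. Thus Theorem~\ref{main} holds for either operator.
\end{Rem}

The next two lemmas are standard in two-scale convergence; compare
\cite{All,WK,Vis07}.

\begin{Lem}\label{unf}
Let $v_\eta$ be bounded in $L^2(\Omega\times I)$, and let $\T v_\eta\wto v_0$ in
$L^2$. Then $v_\eta\wto\bar v_0$. If, in addition, $Dv_\eta$ is bounded in
$L^2(\Omega\times I)$, where $D=\di$ or $D=\Curl$, then $D_yv_0=0$.
\end{Lem}

\begin{proof}
For $\phi\in C_c^\infty(\Omega\times I;C^\infty_{per}(Y))$ write
$\phi_\eta=\phi(x,x/\eta,t)$. For small $\eta$ this function vanishes on
$\Lambda_\eta$, and $\T\phi_\eta\to\phi$ uniformly. By \eqref{int},
$\int v_\eta\cdot\phi_\eta\to\int v_0\cdot\phi$. Taking $\phi$ independent of $y$
gives the first claim. For the second, let $D^*$ be the formal adjoint of $D$ and
let $\eta\to0$ in
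\[
\eta\int Dv_\eta\cdot\phi_\eta=\int v_\eta\cdot(D_y^*\phi+\eta D_x^*\phi)_\eta .
\qedhere
\]
\end{proof}

\begin{Lem}\label{cell}
Let $v,w\in L^2(Y,\M)$ satisfy $\Curl_yv=0$ and $\di_yw=0$. Then
\[
v=\bar v+\na_yv_1,\qquad w=\bar w+\Curl_y\Curl_yw_1,\qquad
\int_Yv\cdot w=\bar v\cdot\bar w .
\]
Here $v_1\in H^1_{per}(Y)$ and $w_1\in H^2_{per}(Y)$ have mean zero, depend
linearly and continuously on $v$ and $w$, and $\di_yw_1=0$.
\end{Lem}

\begin{proof}
Invert $\Delta_y$ on functions of mean zero by Fourier series. Put
$v_1=\Delta_y^{-1}\di_yv$ and $w_1=-\Delta_y^{-1}(w-\bar w)$, and use
$\Delta=\na\di-\Curl\Curl$. The last identity holds because
$\int_Y\na_yv_1\cdot w=0$.
\end{proof}

\section{Unfolding the $\Curl\Curl$-operator}

We use Friedrichs' inequality \cite[Theorem 2.9]{ABDG}: on a bounded $C^{1,1}$
domain, a field $w\in L^2$ with $\di w,\Curl w\in L^2$ and zero normal trace
belongs to $H^1$, and
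$\|w\|_{H^1}\le C(\|w\|+\|\di w\|+\|\Curl w\|)$.

\begin{Prop}\label{curlcurl}
Let $p_\eta$ be bounded in $L^2(I;Z^2_{\Curl})$. Along a subsequence,
$p_\eta\wto p$ in this space, and
\begin{align*}
\T p_\eta&\wto p_0&&\text{in }L^2(\Omega\times I\times Y),\\
\T\Curl p_\eta&\wto\Curl p&&\text{in }L^2(\Omega\times I;H^1(Y)),\\
\T\Curl\Curl p_\eta&\wto\Curl\Curl p+\Curl_y\Curl_yp_1
 &&\text{in }L^2(\Omega\times I\times Y).
\end{align*}
Here $\bar p_0=p$, $\Curl_yp_0=0$, $p_1\in L^2(\Omega\times I;H^2_{per}(Y))$ and
$\di_yp_1=0$.
\end{Prop}

\begin{proof}
Choose a subsequence along which $p_\eta$ and the three unfolded sequences
converge weakly in $L^2$. Lemma~\ref{unf} gives $\bar p_0=p$ and $\Curl_yp_0=0$.

The field $w_\eta=\Curl p_\eta$ is divergence-free. Its normal trace vanishes,
since $p_\eta(t)$ is a limit of test fields in the graph norm of $\Curl$. So
$w_\eta$ is bounded in $L^2(I;H^1(\Omega))$, and
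$\na_y\T w_\eta=\eta\T\na w_\eta\to0$ in $L^2$. Thus $\T w_\eta$ is bounded in
$L^2(\Omega\times I;H^1(Y))$. Its limit does not depend on $y$, and therefore
equals its mean $\Curl p$.

Finally, $\di\Curl\Curl p_\eta=0$. By Lemma~\ref{unf}, the third limit is
divergence-free in $y$ and has mean $\Curl\Curl p$. Lemma~\ref{cell} provides
$p_1$.
\end{proof}

\section{Homogenized system of equations}

\paragraph{Main result.}
The homogenized system, posed in $Q$, is
\begin{gather}
-\di_x\sigma=b,\qquad\di_y\sigma_0=0,\qquad\sigma=\bar\sigma_0,\label{h1}\\
\sigma_0=\mathbb C[y]\sym(\na_xu_0+\na_yu_1-p_0),\label{h2}\\
\Curl_yp_0=0,\qquad p=\bar p_0,\qquad\di_yp_1=0,\label{h3}\\
\tilde p=\Curl\Curl p+\Curl_y\Curl_yp_1,\label{h4}\\
\Sigma_0=\Pi\big(\sigma_0-C_1[y]\dev\sym p_0-C_2\tilde p\big),\label{h5}\\
\partial_tp_0\in g(y,\Sigma_0),\label{h6}
\end{gather}
with $p_0(0)=0$, and with $u_0=0$ and $p\times n=0$ on $\partial\Omega$.

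\begin{Def}\label{sol}
A solution of \eqref{m1}--\eqref{m4} is required to satisfy the initial condition
and
\begin{gather*}
u_\eta\in L^2(0,T;H^1_0(\Omega)),\qquad\Sigma_\eta\in L^q(\Omega_T),\\
p_\eta\in L^2(0,T;Z^2_{\Curl})\cap W^{1,q^*}(0,T;L^{q^*}(\Omega,E)).
\end{gather*}
It is called strong if $u_\eta$ is of class $H^1$ in time with values in $H^1_0$,
and $p_\eta$ is of class $H^1$ in time with values in $L^2_{\Curl,0}$. A solution
of \eqref{h1}--\eqref{h6} is required to satisfy the initial condition and
\begin{gather*}
u_0\in L^2(0,T;H^1_0(\Omega)),\quad p\in L^2(0,T;Z^2_{\Curl}),\quad
\Sigma_0\in L^q(Q),\\
p_0\in L^2(Q)\cap W^{1,q^*}(0,T;L^{q^*}(\Omega\times Y,E)),\\
u_1\in L^2(\Omega_T;H^1_{per}(Y)),\quad p_1\in L^2(\Omega_T;H^2_{per}(Y)),\quad
\bar u_1=0,\quad\bar p_1=0 .
\end{gather*}
\end{Def}

Existence for fixed $\eta$ is a separate question, for which \cite{Ne} refers to
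\cite{NN}; see also \cite{KNNC,RS}. Our theorem applies to any family of
solutions, and in particular to the strong solutions considered in \cite{Ne}.

\begin{Theor}\label{main}
Under the assumptions of Section~1, let $(u_\eta,\sigma_\eta,p_\eta)$ be
solutions of \eqref{m1}--\eqref{m4}.

{\rm(a)} Every sequence $\eta\to0$ has a subsequence along which
\begin{align}
u_\eta&\wsto u_0&&\text{in }L^\infty(0,T;H^1_0(\Omega)),\label{c1}\\
\T\na u_\eta&\wsto\na u_0+\na_yu_1
 &&\text{in }L^\infty(0,T;L^2(\Omega\times Y)),\label{c2}\\
p_\eta&\wto p
 &&\text{in }L^2(0,T;Z^2_{\Curl})\cap W^{1,q^*}(0,T;L^{q^*}(\Omega)),\label{c3}\\
\T p_\eta&\wto p_0
 &&\text{in }L^2(Q)\cap W^{1,q^*}(0,T;L^{q^*}(\Omega\times Y)),\label{c4}\\
\sigma_\eta&\wsto\sigma&&\text{in }L^\infty(0,T;L^2(\Omega)),\label{c5}\\
\T\sigma_\eta&\wsto\sigma_0
 &&\text{in }L^\infty(0,T;L^2(\Omega\times Y)),\label{c6}\\
\T\dev\sym p_\eta&\wto\dev\sym p_0&&\text{in }L^2(Q),\label{c7}\\
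\T\Curl p_\eta&\wto\Curl p&&\text{in }L^2(\Omega_T;H^1(Y)),\label{c8}\\
\T\Curl\Curl p_\eta&\wto\tilde p&&\text{in }L^2(Q),\label{c9}\\
\T\Sigma_\eta&\wto\Sigma_0&&\text{in }L^q(Q),\label{c10}
\end{align}
and the limits solve \eqref{h1}--\eqref{h6}.

{\rm(b)} Any two solutions of \eqref{h1}--\eqref{h6} have the same
$u_0,u_1,\sigma,\sigma_0,p,p_0$. Hence \eqref{c1}--\eqref{c8} hold for the whole
family.

{\rm(c)} Suppose that $\partial_tp_\eta$ is bounded in $L^2(\Omega_T)$. Then
\eqref{c1} holds weakly in $H^1(0,T;H^1_0(\Omega))$, the convergences
\eqref{c2}--\eqref{c4} hold weakly in $H^1(0,T;L^2)$, and
$u_1\in H^1(0,T;L^2(\Omega;H^1_{per}(Y)))$. This bound holds in each of the
following cases:
\begin{itemize}
\item[\rm(i)] $q=2$;
\item[\rm(ii)] $\partial_tb\in BV(0,T;L^2(\Omega))$;
\item[\rm(iii)] $g(y,\cdot)$ is a subdifferential for a.e.\ $y$, and the
solutions are strong.
\end{itemize}
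\end{Theor}

For $E=\M$, the conclusions of (a) and (c) together contain all those of
\cite[Theorem 5.7]{Ne}, where the limits are also obtained by extracting
subsequences. In \eqref{c8} we write $H^1(Y)$ rather than $H^1_{per}(Y)$ because
unfolded functions need not be periodic.

\subsection{Uniform estimates}

We continue each solution to $t<0$ as a state of rest, by setting $b(t)=b(0)$ and
$(u_\eta,\sigma_\eta,p_\eta)(t)=(u_\eta^{(0)},\sigma_\eta^{(0)},0)$. By
\eqref{comp} the flow rule holds for $t<0$, and by \eqref{coer} we have
$\Pi\sigma_\eta^{(0)}\in L^q(\Omega)$. We therefore have a solution on the whole
of $I$.

To treat both systems at once, we let the index $\eta=0$ refer to the homogenized
one. Put
\begin{align*}
z_\eta&=\big(\mathbb C[x/\eta]^{-1/2}\sigma_\eta,\
 C_1[x/\eta]^{1/2}\dev\sym p_\eta,\ C_2^{1/2}\Curl p_\eta\big)\qquad(\eta>0),\\
z_0&=\big(\mathbb C[y]^{-1/2}\sigma_0,\ C_1[y]^{1/2}\dev\sym p_0,\
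 C_2^{1/2}\Curl p\big),
\end{align*}
so that $\frac12\|z_\eta(t)\|^2$ is the stored energy.

\begin{Lem}\label{energy}
Let $\eta\ge0$. Consider fields on the time interval $I$, with the regularity of
Definition~\ref{sol}, which satisfy the linear equations
\eqref{m1}--\eqref{m3} if $\eta>0$, or \eqref{h1}--\eqref{h5} if $\eta=0$. Assume
that $b\in H^1(I;L^2(\Omega))$, and that for $t<0$ the load is constant and
$p_\eta=0$. Then, for all $t,s$ outside a null set,
\begin{equation}\label{rec}
(z_\eta(t),z_\eta(s))=(b(t),u_\eta(s))-(\Sigma_\eta(t),p_\eta(s)).
\end{equation}
Moreover, for a.e.\ $t\in I$,
\begin{equation}\label{en}
\frac12\|z_\eta(t)\|^2+\int_0^t(\Sigma_\eta,\partial_tp_\eta)=W[u_\eta](t),
\end{equation}
where
\[
W[u](t)=(b(t),u(t))-\int_0^t(\partial_tb,u)-\frac12\int_{-1}^0(b,u).
\]
\end{Lem}

\begin{proof}
Let first $\eta=0$, and put $F=\na u_0+\na_yu_1$. The last identity of
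Lemma~\ref{cell} and integration by parts in $x$ give
\begin{align*}
(\sigma_0(t),F(s))&=(\sigma(t),\na u_0(s))=(b(t),u_0(s)),\\
(\tilde p(t),p_0(s))&=(\Curl\Curl p(t),p(s))=(\Curl p(t),\Curl p(s)).
\end{align*}
By \eqref{h2}, the first line yields
$(\sigma_0(t),p_0(s))=(b(t),u_0(s))-(\sigma_0(t),\mathbb C^{-1}\sigma_0(s))$.
Pairing \eqref{h5} at time $t$ with the $E$-valued field $p_0(s)$ now gives
\eqref{rec}. For $\eta>0$ the computation is the same, with $F=\na u_\eta$ and
without averaging in $y$.

Drop the index $\eta$, and let $e(t)=\frac12\|z(t)\|^2-(b(t),u(t))$. Expand
$(z(t)+z(s),z(t)-z(s))$ by means of \eqref{rec}. The result is
\[
2\big(e(t)-e(s)\big)=-\big(\Sigma(t)+\Sigma(s),p(t)-p(s)\big)
-\big(b(t)-b(s),u(t)+u(s)\big).
\]
Take $s=t-h$, divide by $2h$ and let $h\to0$. The difference quotients of $p$ and
$b$ converge in $L^{q^*}$ and $L^2$, and the translates of $\Sigma$ and $u$
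converge in $L^q$ and $L^2$, locally in time. Hence
$\partial_te=-(\Sigma,\partial_tp)-(\partial_tb,u)$ in the sense of distributions
on $I$. On $(-1,0)$ the function $e$ is thus constant, and by \eqref{rec} it
equals $-\frac12(b,u)$ there. Integration gives \eqref{en}.
\end{proof}

We also need a Korn inequality for incompatible fields. It is known
\cite{NPW,BNPS}, and the Fourier argument below is in the spirit of \cite{GS}.

\begin{Lem}\label{korn}
For $p\in L^2_{\Curl,0}$ we have $\|p\|\le C(\|\dev\sym p\|+\|\Curl p\|)$.
\end{Lem}

\begin{proof}
Let $P$ be a complex matrix and $\xi\in\R^3$ a unit vector. Then
$P=a\otimes\xi+R$ with $a=P\xi$ and $|R|=|P\times\xi|$. Since
$|\dev\sym(a\otimes\xi)|^2=\frac12|a|^2+\frac16|a\cdot\xi|^2$, we obtain
\begin{equation}\label{alg}
|P|\le C\big(|\dev\sym P|+|P\times\xi|\big).
\end{equation}
By density we may take $p\in C_c^\infty(\Omega)$. Its Fourier transform then
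satisfies
$|\hat p(\xi)|\le C(|\dev\sym\hat p(\xi)|+|\xi|^{-1}|\widehat{\Curl p}(\xi)|)$.
Square, integrate and use Plancherel's theorem. On $\{|\xi|\le1\}$ use also that
$|\widehat{\Curl p}|\le C\|\Curl p\|$ and that $|\xi|^{-2}$ is integrable there.
\end{proof}

Apply Lemma~\ref{korn} first to $p_\eta$ and then to $\na u_\eta$, noting that
$\sym\na u_\eta=\mathbb C^{-1}\sigma_\eta+\sym p_\eta$. For $\eta>0$ and a.e.\ $t$
this gives
\begin{equation}\label{ctrl}
\|u_\eta\|_{H^1}+\|\sigma_\eta\|+\|p_\eta\|+\|\Curl p_\eta\|\le C\|z_\eta\| .
\end{equation}
Only \eqref{m2} and the boundary conditions were used, so \eqref{ctrl} also holds
for differences of states.

\begin{Lem}\label{bounds}
The following families are bounded: $u_\eta$ in $L^\infty(I;H^1_0(\Omega))$,
$\sigma_\eta$ in $L^\infty(I;L^2(\Omega))$, $\Sigma_\eta$ in
$L^q(\Omega\times I)$, and $p_\eta$ in
$L^2(I;Z^2_{\Curl})\cap W^{1,q^*}(I;L^{q^*}(\Omega))$.
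\end{Lem}

\begin{proof}
Since $0\in g(y,0)$, we have $\Sigma_\eta\cdot\partial_tp_\eta\ge0$, and this
product vanishes for $t<0$. By \eqref{ctrl}, the right-hand side of \eqref{en} is
at most $C(\|z_\eta(t)\|+\|z_\eta\|_{L^2(\Omega\times I)})$. Integrating
\eqref{en} over $I$ therefore bounds $z_\eta$ in $L^2(\Omega\times I)$. Returning
to \eqref{en}, we bound $z_\eta$ in $L^\infty(I;L^2)$ and
$\Sigma_\eta\cdot\partial_tp_\eta$ in $L^1(\Omega\times I)$. Now \eqref{ctrl},
\eqref{coer} and $\int_\Omega|m(x/\eta)|\,dx\le C$ give every bound except the
one for $K_\eta=\Curl\Curl p_\eta$.

By \eqref{m3} and $q\ge2$, the field $\Pi K_\eta$ is bounded in
$L^2(\Omega\times I)$. This finishes the case $E=\M$. If $E=\mathfrak{sl}(3)$, we
argue as for the dev-div inequality of \cite{BNPS}. Write
$K_\eta=\dev K_\eta+\kappa\,\mathrm{Id}$. From $\di K_\eta=0$ we get
$\na\kappa=-\di\dev K_\eta$, and also $\|\kappa\|_{H^{-1}}\le C\|\Curl p_\eta\|$.
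Ne\v{c}as' inequality
$\|\kappa\|\le C(\|\kappa\|_{H^{-1}}+\|\na\kappa\|_{H^{-1}})$, valid for
$\kappa\in L^2$ on a bounded Lipschitz domain \cite[Theorem I.2.2]{GR}, then
bounds $\kappa$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of {\rm(a)}]
We work on the interval $I$. By Lemma~\ref{bounds} and
Proposition~\ref{curlcurl}, all the sequences in \eqref{c1}--\eqref{c10} converge
along a subsequence, and \eqref{h3}--\eqref{h4} hold. By Lemma~\ref{unf}, the
limit of $\T\na u_\eta$ is curl-free in $y$ and has mean $\na u_0$. By
Lemma~\ref{cell} it has the form $\na u_0+\na_yu_1$. Since $\di\sigma_\eta=-b$,
Lemma~\ref{unf} also gives \eqref{h1}. After unfolding, \eqref{m2} and \eqref{m3}
are linear equations whose coefficients do not depend on $\eta$. They pass to the
limit and give \eqref{h2} and \eqref{h5}. For the same reason
$\T z_\eta\wto z_0$ in $L^2(Q)$. Finally $p_0=0$ for $t<0$, so $p_0(0)=0$ and
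Lemma~\ref{energy} applies to the limit.

It remains to prove the flow rule. We have
\[
\T\partial_tp_\eta\in g(y,\T\Sigma_\eta)\qquad\text{a.e. in }Q .
\]
For $x\in\hat\Omega_\eta$ this is \eqref{m4}, and for $x\in\Lambda_\eta$ it reads
$0\in g(y,0)$. Integrate \eqref{en} over $(0,T)$. Both $|z_\eta|^2$ and
$\Sigma_\eta\cdot\partial_tp_\eta$ are nonnegative, so by \eqref{int} unfolding
can only decrease their integrals. Thus
\[
\int_Q(T-t)\,\T\Sigma_\eta\cdot\T\partial_tp_\eta
\le\int_0^TW[u_\eta]-\frac12\int_Q|\T z_\eta|^2 .
\]
The first term on the right is a bounded linear functional of
$u_\eta\in L^2(\Omega\times I)$, and the norm is weakly lower semicontinuous.
Using \eqref{en} for $\eta=0$, we find
\[
\limsup_{\eta\to0}\int_Q(T-t)\,\T\Sigma_\eta\cdot\T\partial_tp_\eta
\le\int_0^TW[u_0]-\frac12\int_Q|z_0|^2
=\int_Q(T-t)\,\Sigma_0\cdot\partial_tp_0 .
\]
Lemma~\ref{minty} gives \eqref{h6}.
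\end{proof}

\begin{proof}[Proof of {\rm(b)}]
The difference of two solutions, extended by zero to $t<0$, satisfies the
hypotheses of Lemma~\ref{energy} with $b=0$. We denote it by the same letters.
The integral in \eqref{en} is nonnegative by monotonicity, so $z_0=0$. This means
that $\sigma_0$, $\dev\sym p_0$ and $\Curl p$ vanish. Lemma~\ref{korn} gives
$p=\bar p_0=0$. Since $\Curl_yp_0=0$, inequality \eqref{alg} shows that the other
Fourier coefficients of $p_0$ in $y$ vanish too. By \eqref{h2}, the same
reasoning now applies to $\na u_0+\na_yu_1$, and gives $u_0=0$ and $u_1=0$.
\end{proof}

\begin{proof}[Proof of {\rm(c)}]
For $0<h<1$ write $\delta v(t)=v(t)-v(t-h)$, all fields being constant for $t<0$.
Testing the differences of \eqref{m1}--\eqref{m2} with $\delta u_\eta$, and
applying Lemma~\ref{korn} to $\na\delta u_\eta$, gives
$\|\delta u_\eta\|_{H^1}\le C(\|\delta b\|+\|\delta p_\eta\|)$. So a bound for
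$\partial_tp_\eta$ in $L^2(\Omega_T)$ bounds $u_\eta$ in $H^1(0,T;H^1_0)$. The
sequences in \eqref{c2}--\eqref{c4} are then bounded in $H^1(0,T;L^2)$, and
Lemma~\ref{cell} gives the regularity of $u_1$. We now verify the bound in the
three cases.

(i) Here $q^*=2$, and the bound is part of Lemma~\ref{bounds}.

(ii) Here $\|\partial_t\delta b\|_{L^1(I;L^2)}\le Ch$, and hence
$\|\delta b(t)\|\le Ch$. Apply \eqref{en} to the differences, which vanish for
$t<0$. Monotonicity and \eqref{ctrl} give
$\|\delta z_\eta(t)\|^2\le Ch\|\delta z_\eta\|_{L^\infty(I;L^2)}$. Therefore
$\|\delta p_\eta(t)\|\le Ch$.

(iii) Let $g=\partial\varphi$, normalized by $\varphi(y,0)=0$, and put
$\Phi=\varphi(x/\eta,\Sigma_\eta)$. Then
$0\le\Phi\le\Sigma_\eta\cdot\partial_tp_\eta$, so $\Phi=0$ for $t<0$. By
convexity, for a.e.\ $x$,
\[
\int_0^T\delta\Sigma_\eta\cdot\partial_tp_\eta\,dt
\ge\int_0^T\delta\Phi\,dt=\int_{T-h}^T\Phi\,dt\ge0 .
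\]
For strong solutions we may differentiate \eqref{rec} in $s$. The inequality
above then gives
$\int_0^T(\delta z_\eta,\partial_tz_\eta)\le\int_0^T(\delta b,\partial_tu_\eta)$.
Divide by $h$, let $h\to0$ and use \eqref{ctrl}. This bounds $\partial_tz_\eta$,
and hence $\partial_tp_\eta$, in $L^2(\Omega_T)$.
\end{proof}

\subsection{Failure of the $H^1$-estimate in time}

This subsection is not needed for the proof of Theorem~\ref{main}. It shows that
the hypothesis of part (c) cannot be omitted. The mechanism is a resonance
between the load and thin layers in which the flow rule acts as a fast rotation.

\begin{Prop}\label{counter}
Let $q>2$, and let $E$ be either of the two spaces. There are data satisfying the
assumptions of Section~1, with $b\in W^{1,\infty}(0,T;L^\infty(\Omega))$ and with
$g$ mapping symmetric matrices to symmetric matrices, such that
\eqref{h1}--\eqref{h6} is solvable, but every solution has
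$p_0,\na_yu_1\notin H^1(0,T;L^2(\Omega\times Y))$.
\end{Prop}

\begin{proof}
Take $\mathbb C=\mathrm{id}$, $C_1=2$ and $C_2=1$. Identify the plane $e_1^\perp$
with the complex numbers. For a matrix $v$, put $v'=v_{21}+iv_{31}$ and
$v''=v_{12}+iv_{13}$.

\emph{The flow rule.} For $a\in e_1^\perp$ let $\gamma(a)=a/(s-i)$, where
$s=\sqrt{(|a|^2-1)_+}$. The map $\gamma$ is continuous, $|\gamma|\le1$, and
$\gamma(a)=ia$ for $|a|\le1$. It is monotone, because
$a=-i\gamma(a)+s\gamma(a)$ and $s\gamma(a)$ lies in the normal cone of the unit
disc at $\gamma(a)$.

Choose disjoint intervals $J_k\subset[0,\frac12)$ of length $ck^44^{-k}$,
$k\ge1$, with $c>0$ small. Let $\lambda$ be $1$-periodic, equal to $2^k$ on $J_k$
and to $0$ elsewhere in $[0,1)$. Then $\lambda\in L^{q^*}(0,1)$, since $q^*<2$.
For $v\in E$ put
\[
g(y,v)=\lambda(y_1)\big(\gamma(v')\otimes e_1+e_1\otimes\gamma(v'')\big)
+(|v|-1)_+^{q-1}\frac v{|v|} .
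\]
This map is continuous and monotone in $v$, hence maximal monotone. It vanishes
at $0$, preserves symmetry, and satisfies \eqref{coer} with
$m=C(1+\lambda^{q^*})$. Its resolvents are measurable because $\lambda$ takes
countably many values.

\emph{The resonance.} Let $f(0)=0$ and
$\partial_tf=\sum_{j\ge1}j^{-2}e^{-i2^jt}$. Let $a(y_1,t)$ solve
$\partial_ta=i\lambda(f-a)$ with $a(y_1,0)=0$. Then
\[
(f-a)(y_1,t)=e^{-i\lambda t}\int_0^te^{i\lambda\tau}\partial_tf(\tau)\,d\tau .
\]
Thus $a$ is bounded, $|\partial_ta|\le C\lambda$, and $\bar a$ is Lipschitz. For
$y_1\in J_k$ the term $j=k$ is resonant, while $|2^k-2^j|\ge2^{k-1}$ for
$j\ne k$. Hence $|f-a|\ge tk^{-2}-C2^{-k}$ there. Every sufficiently large $k$
therefore contributes at least a fixed positive multiple of
$|J_k|\,4^kk^{-4}=c$ to $\int_0^T\!\int_0^1|\partial_ta|^2$. This integral is
infinite.

\emph{The solution.} Fix a real function $0\ne\chi\in C_c^\infty(\Omega)$. Put
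$\psi=\partial_1\chi$ and $L=\partial_2^2+\partial_3^2$, and define
\[
p_0=\psi\,a\otimes e_1,\qquad p=\psi\,\bar a\otimes e_1,\qquad
u_0=\chi\,(2f+\bar a)-2(L\chi)\,\bar a .
\]
Since $\Curl_yp_0=0$, we can choose $u_1$ with $\na_yu_1=p_0-p$. Then \eqref{h2}
gives $\sigma_0=\sigma=\sym(\na u_0-p)$, which does not depend on $y$. Set
$b=-\di\sigma$. This load is smooth in $x$ and Lipschitz in $t$. It vanishes at
$t=0$, so \eqref{comp} holds. Direct computation gives
\[
\sigma'=\sigma''=\psi f-(L\psi)\bar a,\qquad
(\Curl\Curl p)'=-(L\psi)\bar a,\qquad(\Curl\Curl p)''=0 .
\]
Define $r(x,y_1,t)\in e_1^\perp$ by $r=\sigma''-\psi a$ for $0\le y_1<\frac12$,
and by requiring $r$ to change sign when $y_1$ is shifted by $\frac12$. The field
$e_1\otimes r$ has mean zero and is divergence-free in $y$. By Lemma~\ref{cell}
it equals $\Curl_y\Curl_yp_1$ for an admissible $p_1$. Now \eqref{h5} gives
\[
\Sigma_0'=\psi\,(f-a),\qquad\Sigma_0''=\sigma''-\psi a-r,\qquad
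\text{so that}\quad\lambda\Sigma_0''=0 .
\]
The field $\Sigma_0$ is bounded and depends linearly on $\chi$. After scaling
$\chi$ we may assume that $|\Sigma_0|\le1$. Then
\[
g(y,\Sigma_0)=\psi\,\big(i\lambda(f-a)\big)\otimes e_1=\partial_tp_0 .
\]
We have thus found a solution of \eqref{h1}--\eqref{h6} for which neither $p_0$
nor $\na_yu_1=p_0-p$ has a square integrable time derivative. By the uniqueness
statement in Theorem~\ref{main}(b), whose proof involves only the homogenized
system, the same is true of every solution.
\end{proof}

For these data, none of the sequences in \eqref{c1}--\eqref{c4} can be bounded in
the $H^1$-space named in Theorem~\ref{main}(c), since such a bound would pass to
$p_0$ or to $\na_yu_1$. The example uses an unbounded $m\in L^1(Y)$, as the class
of flow rules in \cite{Ne} allows. It does not decide whether the macroscopic
fields $u_0$ and $p$ are always of class $H^1$ in time; we have proved this only
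in the situation of part (c).

\end{document}
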